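\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Oo}{\operatorname{O}}
\newcommand{\Cc}{\operatorname{C}}
\newcommand{\Nn}{\operatorname{N}}
\newcommand{\Zz}{\operatorname{Z}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Exceptions to the Baer--Suzuki theorem]{The exceptions to the Baer--Suzuki theorem\\ for the $3'$-radical of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
\begin{quote}
\noindent{\sc Abstract.} We find all nonidentity automorphisms $x$ of finite simple groups $L$ of order divisible by $3$ such that every two conjugates of $x$ generate a subgroup of order prime to $3$. All of them are involutions, and $L$ is one of $PSL_2(3^f)$, $Sp_4(2^{2n+1})$, or ${}^2F_4(2^{2n+1})'$. This solves Problem~21.111 of the Kourovka Notebook. We then describe all elements with this property in an arbitrary finite group. It follows that, for a set of primes $\pi$ not containing $3$, if every two conjugates of $x$ generate a $\pi$-subgroup then $x^2$ lies in the $\pi$-radical. We also determine the sets $\pi$ for which the Baer--Suzuki theorem, with two conjugates, holds for elements of odd order.
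\end{quote}
}

\section{Introduction}

All groups in this paper are finite. By the Baer--Suzuki theorem, if $p$ is a prime and every two conjugates of $x\in G$ generate a $p$-subgroup then $x\in\Oo_p(G)$. One may ask what remains of this when $p$ is replaced with a set of primes $\pi$. D.\,O.\,Revin \cite[Theorem~1]{Re} proved that the theorem stays true if $2\notin\pi$. In general it fails, and the failure is measured by the following parameter, introduced in \cite{YRV} as a refinement of the parameter $\alpha(x,L)$ of R.\,Guralnick and J.\,Saxl \cite{GS}. Given a nonabelian simple group $L$, a prime divisor $r$ of $|L|$, and $1\ne x\in\Aut(L)$, let $\beta_r(x,L)$ be the least number of conjugates of $x$ in $\langle L,x\rangle$ needed to generate a subgroup of order divisible by $r$. For odd $r$, it was conjectured in \cite{YRV} that
\begin{equation}\label{bound}
\beta_r(x,L)\leqslant\left\{\begin{array}{rl}3,&\text{ if } r=3,\\ r-1,&\text{ if } r\geqslant5.\end{array}\right.
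\end{equation}
This was verified for alternating, sporadic, linear, and unitary groups and for exceptional groups of small rank in \cite{YRV,YWR,YWRV,WGR,RZ}.

A bound such as \eqref{bound} does not say where the Baer--Suzuki theorem fails. In \cite[Section~4]{RZs}, D.\,O.\,Revin and A.\,V.\,Zavarnitsine ask for the pairs $(L,x)$ that attain the bound, single out the case $r=3$, and conjecture that $x$ must always be an involution. The case $r=3$ is the first one in which two conjugates do not suffice, and it is the subject of \cite[Problem~21.111]{Kour}. In the terminology of that problem, a nonidentity automorphism $x$ of a simple group $L$ of order divisible by $3$ is a \emph{$\tau$-automorphism} if $\beta_3(x,L)>2$. The problem is to list the simple groups that have $\tau$-automorphisms and to decide whether a $\tau$-automorphism can have odd order. Examples were found for $A_6$ \cite{YRV}, for $PSL_2(27)$ (see \cite{RZs}), and for ${}^2F_4(q)'$ \cite{RZ}. For sporadic groups, elements of order greater than $2$ were excluded in \cite{RZs}.

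Our main result gives a complete solution.

\begin{thm}\label{main}
Let $L$ be a nonabelian simple group of order divisible by $3$ and let $1\ne x\in\Aut(L)$. Then $x$ is a $\tau$-automorphism if and only if $x$ is an involution and one of the following holds:
\begin{itemize}
\item[$(1)$] $L=PSL_2(3^f)$, $f\geqslant2$, and $x$ is an element of $PGL_2(3^f)$ with no fixed points on the projective line;
\item[$(2)$] $L=Sp_4(2^f)$, $f\geqslant3$ is odd, and $x\notin L$;
\item[$(3)$] $L={}^2F_4(2^f)'$, $f\geqslant1$ is odd, and $x$ is a $2$-central involution of $L$.
\end{itemize}
In these cases, $\beta_3(x,L)=3$.
\end{thm}

We call the involutions in $(1)$--$(3)$ \emph{exceptional}. Theorem~\ref{main} shows that, for $r=3$, the bound \eqref{bound} holds in every simple group and is attained precisely at the exceptional involutions. It also shows that an involution of $\Aut(L)$ inverts an element of order $3$ unless it is exceptional.

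The next theorem is the exact form of the Baer--Suzuki theorem for the $3'$-radical. We say that $x$ is a \emph{$\tau$-element} of a group $G$ if $\langle x,x^g\rangle$ is a $3'$-group for every $g\in G$.

\begin{thm}\label{general}
Let $x\in G$ and let bars denote images modulo $\Oo_{3'}(G)$. Then $x$ is a $\tau$-element of $G$ if and only if the following conditions hold:
\begin{itemize}
\item[$(1)$] $\overline{x}^{\,2}=1$ and $\overline x$ centralizes $\Oo_3(\overline G)$;
\item[$(2)$] $\overline x$ normalizes every component $K$ of $\overline G$ and induces on $K/\Zz(K)$ either the identity or an exceptional involution.
\end{itemize}
\end{thm}

\begin{cor}\label{square}
Let $\pi$ be a set of primes with $3\notin\pi$. If every two conjugates of $x\in G$ generate a $\pi$-subgroup then $x^2\in\Oo_\pi(G)$. If, in addition, no composition factor of $G$ is among the groups listed in Theorem~{\rm\ref{main}} then $x\in\Oo_\pi(G)$.
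\end{cor}

\begin{cor}\label{odd}
For a proper subset $\pi$ of the set of all primes, the following are equivalent:
\begin{itemize}
\item[$(1)$] in every group $G$, an element of odd order lies in $\Oo_\pi(G)$ whenever every two of its conjugates generate a $\pi$-subgroup;
\item[$(2)$] $\{2,3\}\not\subseteq\pi$.
\end{itemize}
\end{cor}

By Theorem~\ref{main}, the conjecture of \cite{RZs} on involutions is true for $r=3$. We show in Proposition~\ref{large} that it is false for every $r\geqslant5$.

The proof of Theorem~\ref{main} uses the classification of finite simple groups. Groups of Lie type are treated uniformly through their buildings, and involutions of sporadic groups are treated by a weak closure argument. We make no computer calculations, but we quote computer-assisted results of \cite{RZ,RZs} on elements of odd order in ${}^2F_4(q)'$ and in sporadic groups.

\section{Preliminary facts}

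We write $[a,b]=a^{-1}a^b$, so that $[g,x]$ and $[x,g]$ lie in $\langle x,x^g\rangle$. The structure of groups is written as in \cite{Atlas}. Our ${}^2F_4(q)$ has $q=2^f$; the same group is denoted by ${}^2F_4(q^2)$, $q^2=2^f$, in \cite{RZ}. Statements of \cite{RZ} are cited by their numbers in the arXiv version.

The property of being a $\tau$-element is inherited by powers, by subgroups containing the element, and by homomorphic images. Since two involutions generate a dihedral group, an involution is a $\tau$-element if and only if it inverts no element of order $3$. The set of $\tau$-automorphisms of $L$ is invariant under conjugation in $\Aut(L)$.

\begin{lem}\label{known}
\begin{itemize}
\item[$(1)$] {\rm\cite[Ch.~II, Corollary~7.3]{Gl}} Every nonabelian simple $3'$-group is a Suzuki group ${}^2B_2(q)$.
\item[$(2)$] {\rm\cite{Guest,GGKP}} If $x\in\Aut(L)$ has prime order at least $5$, where $L$ is a nonabelian simple group, then $\langle x,x^g\rangle$ is nonsolvable for some $g\in L$.
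\end{itemize}
\end{lem}

The following reduction is standard, cf.\ \cite{Re,GTT}.

\begin{lem}\label{reduction}
Let $x$ be a $\tau$-element of $G$. Then $x$ centralizes every $3$-subgroup that it normalizes. If $\Oo_{3'}(G)=1$ then $x$ normalizes every component $K$ of $G$ and induces on $K/\Zz(K)$ either the identity or a $\tau$-automorphism. If, moreover, $x\ne1$ then the latter occurs for some $K$.
\end{lem}
\begin{proof}
If $x$ normalizes a $3$-subgroup $Q$ and $u\in Q$ then $[u,x]$ is a $3$-element of $\langle x,x^u\rangle$, so $[u,x]=1$. Let $\Oo_{3'}(G)=1$. Then $F(G)=\Oo_3(G)$ is centralized by $x$, and $3$ divides $|K/\Zz(K)|$ for every component $K$. Take a $3$-element $u\in K\setminus\Zz(K)$. If $K^x\ne K$ then $u^{-1}u^x$ is a nontrivial $3$-element, which is impossible. Hence $x$ normalizes $K$, and the automorphism it induces is as claimed. If all these automorphisms are trivial then $x\in\Cc_G(F^*(G))\leqslant\Oo_3(G)$, and so $x=1$.
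\end{proof}

\begin{lem}\label{coset}
Let $x\in\Aut(L)$ be an involution and let $D$ be a subgroup with $L\leqslant D\trianglelefteq\Aut(L)$. Suppose that all involutions in $Dx$ are conjugate in $\Aut(L)$, and that some $\sigma\in Dx$ with $\sigma^2=1$ centralizes a subgroup $S_3$ of $D$. Then $x$ is not a $\tau$-automorphism.
\end{lem}
\begin{proof}
If $s$ is an involution of this $S_3$ then $\sigma s$ is an involution in $Dx$ that inverts an element of order $3$.
\end{proof}

\section{Automorphisms of groups of Lie type}

In this section, $L$ is a simple group of Lie type in characteristic $p$ other than $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$, or ${}^2F_4(2)'$. The \emph{rank} of $L$ is the rank of its building. The group $\Aut(L)$ acts faithfully on the set of Borel subgroups of $L$ and permutes the \emph{types}, i.\,e.\ the nodes of the Coxeter diagram. It induces on the types a $\{2,3\}$-group of symmetries. We will use two consequences of the Borel--Tits theorem \cite[Theorem~3.1.3 and Corollary~3.1.4]{GLS}.

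\begin{lem}\label{BT}
Let $1\ne x\in\Aut(L)$.
\begin{itemize}
\item[$(1)$] If $p$ divides $|\Cc_L(x)|$ then $x$ normalizes a proper parabolic subgroup of $L$.
\item[$(2)$] If $x$ is a $p'$-element normalizing a proper parabolic subgroup $P$ then $x$ does not centralize $\Oo_p(P)$.
\end{itemize}
\end{lem}

The next lemma extends an argument of R.\,Gow \cite{Gow} to arbitrary automorphisms.

\begin{lem}\label{gow}
Let $x\in\Aut(L)$. Suppose that either $x$ normalizes no proper parabolic subgroup of $L$, or $L$ has rank $1$ and $x$ normalizes exactly two Borel subgroups. Then every $p'$-element $t\ne1$ of $L$ lies in a subgroup generated by two conjugates of $x$ in $G=\langle L,x\rangle$.
\end{lem}
\begin{proof}
The top reduced homology of the poset of proper parabolic subgroups affords a character of $G$ that extends the Steinberg character $\St$ of $L$. Up to sign, its value at $x$ is the reduced Euler characteristic of the poset of $x$-invariant proper parabolic subgroups. By hypothesis, this value is $\pm1$.

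The number of pairs $a,b\in x^G$ with $a^{-1}bt=1$ equals
$$
\frac{|x^G|^2}{|G|}\sum_{\chi\in\operatorname{Irr}(G)}\frac{|\chi(x)|^2\chi(t)}{\chi(1)}.
$$
Since $G/L$ is generated by the image of $x$, we have $\chi(x)=0$ unless $\chi_L$ is irreducible. Every $G$-invariant $\psi\in\operatorname{Irr}(L)$ has $|G:L|$ extensions $\widehat\psi$ to $G$, all with the same value of $|\widehat\psi(x)|$. Hence the above number is a positive multiple of
$$
\Sigma=\sum_\psi|\widehat\psi(x)|^2\omega_\psi(t),\qquad\text{where}\quad\omega_\psi(t)=\frac{|t^L|\,\psi(t)}{\psi(1)}
$$
and $\psi$ runs over the $G$-invariant irreducible characters of $L$.

Fix a prime ideal over $p$ in the ring of algebraic integers. By \cite{Hum}, every $\psi\ne\St$ lies in the principal $p$-block, so that $\omega_\psi(t)\equiv|t^L|$. Here $p$ divides $|t^L|$ by Lemma~\ref{BT}(2). On the other hand, $\St(t)=\pm|\Cc_L(t)|_p$ and $\St(1)=|L|_p$, so $\omega_{\St}(t)$ is an integer prime to $p$. Thus $\Sigma\equiv\omega_{\St}(t)\not\equiv0$.
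\end{proof}

For rank at least $3$, the following fact is a special case of the results of \cite{DPV}. We give a short proof that also covers rank $2$.

\begin{lem}\label{opposite}
Let $L$ have rank at least $2$ and let $x\in\Aut(L)$ fix every type. Then $U\cap U^x\ne1$ for some Sylow $p$-subgroup $U$ of $L$.
\end{lem}
\begin{proof}
Let $\mathcal C$ be the set of chambers of the building and let $W$ be the Weyl group, with length function $l$ and longest element $w_0$. For $w\in W$, let $e_w$ be the endomorphism of $\mathbb F_p\mathcal C$ that sends a chamber to $(-1)^{l(w)}$ times the sum of the chambers in relative position $w$ to it. The $e_w$ commute with $x$. The relations of the Hecke algebra, reduced modulo $p$, say that, for a simple reflection $s$, the product $e_se_w$ is $e_{sw}$ if $l(sw)>l(w)$ and is $e_w$ otherwise; and similarly for $e_we_s$.

Let $c$ be a Coxeter element. Then $e_ce_{w_0}=e_{w_0}e_c=e_{w_0}^2=e_{w_0}$, and $e_c^k=e_{w_0}$ for large $k$. Thus $e_c-e_{w_0}$ is nilpotent and commutes with $x$, whence
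$$
\operatorname{tr}(xe_c)=\operatorname{tr}(xe_{w_0}).
$$
If the claim is false then $x$ maps every chamber to an opposite one. Since $c\ne w_0$, the left-hand side is then $0$. The right-hand side is $\pm|\mathcal C|=\pm1$ in $\mathbb F_p$, a contradiction.
\end{proof}

\begin{lem}\label{residue}
Let $L$ have rank at least $2$, and let $1\ne x\in\Aut(L)$ normalize a proper parabolic subgroup. Then one of the following holds:
\begin{itemize}
\item[$(1)$] $x$ normalizes a proper parabolic subgroup $P$ and acts nontrivially on the set of Borel subgroups contained in $P$;
\item[$(2)$] $L$ has rank $2$ and $x$ interchanges the two types.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $(1)$ fails. Then $x$ normalizes a Borel subgroup $B$ and permutes the minimal parabolic subgroups properly containing $B$. If some orbit has length greater than $1$ then it generates an $x$-invariant parabolic subgroup whose Borel subgroups are not all fixed by $x$. This subgroup must be $L$. Hence $x$ is transitive on the nodes of the Coxeter diagram, which is a tree, and $(2)$ holds.

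Otherwise $x$ fixes every type. Then, for every $x$-invariant Borel subgroup, $x$ normalizes all minimal parabolic subgroups containing it, and so fixes all adjacent Borel subgroups. As the building is connected, $x=1$, a contradiction.
\end{proof}

\section{Groups of small rank and the exceptional involutions}

\begin{lem}\label{exceptional}
The exceptional involutions are $\tau$-automorphisms with $\beta_3(x,L)=3$. No other involutory automorphism of ${}^2F_4(q)'$ is a $\tau$-automorphism.
\end{lem}
\begin{proof}
The assertions about ${}^2F_4(q)'$ are contained in \cite[Lemma~8]{RZ}, since all involutory automorphisms of this group are inner.

An element of order $3$ of $PSL_2(3^f)$ fixes exactly one point of the projective line. An involution inverting it also fixes this point, and so is not exceptional. The bound $\beta_3(x,L)\leqslant3$ follows from \cite[Theorem~1]{YWRV}.

The group $L=Sp_4(2^f)$ has two classes of elements of order $3$, with eigenvalues $\omega,\omega^{-1},1,1$ and $\omega,\omega^{-1},\omega,\omega^{-1}$. Both classes are real. They are represented in the long and the short root subgroups $SL_2(2^f)$, respectively. For odd $f$, an outer involution $x$ interchanges long and short root subgroups. It therefore interchanges the two classes and inverts no element of order $3$. All outer involutions are conjugate \cite[Proposition~4.9.1]{GLS}, so we may assume that $x$ normalizes the subfield subgroup $Sp_4(2)'\cong PSL_2(9)$ and acts on it nontrivially. Hence $\beta_3(x,L)\leqslant3$.
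\end{proof}

\begin{lem}\label{small}
Let $x$ be a $\tau$-automorphism of $L$ of prime order.
\begin{itemize}
\item[$(1)$] If $L$ is $PSL_2(q)$, $PSU_3(q)$, or ${}^2G_2(q)$ then $|x|=2$.
\item[$(2)$] If $L=PSL_2(q)$ then $x$ is exceptional.
\item[$(3)$] If $L$ is $PSL_3(q)$ or $PSU_3(q)$ then $|x|\ne2$.
\item[$(4)$] If $L={}^2F_4(q)'$ then $x$ is exceptional.
\end{itemize}
\end{lem}
\begin{proof}
$(1)$ If $|x|\geqslant5$ then $L$ has a Suzuki group as a section by Lemma~\ref{known}. However, the lists of maximal subgroups \cite[Chapter~8]{BHR} show by induction that every nonabelian simple section of $L$ is $A_7$ or a group of the form $PSL_2(q_0)$, $PSU_3(q_0)$, or ${}^2G_2(q_0)$.

$(2)$ By $(1)$, $x$ is an involution. If $x\notin PGL_2(q)$ then $q=q_0^2$, and all involutions in $PGL_2(q)x$ are conjugate to the field automorphism $\phi$ of order $2$ \cite[Proposition~4.9.1]{GLS}. Now $\phi$ centralizes $PGL_2(q_0)\geqslant S_3$, and Lemma~\ref{coset} gives a contradiction. Thus $x\in PGL_2(q)$.

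If $3\nmid q$ then an element of order $3$ lies in a cyclic subgroup $T$ of $PGL_2(q)$ of order $q\pm1$, and $\Nn_{PGL_2(q)}(T)$ is dihedral. The involutions of $\Nn_{PGL_2(q)}(T)\setminus T$ represent all classes of involutions of $PGL_2(q)$. Indeed, for even $q$ there is one class, while for odd $q$ the two classes lie in different cosets of $L$ and $T\not\leqslant L$. So $x$ inverts an element of order $3$, a contradiction. Hence $3\mid q$, and $x$ fixes no point by Lemmas~\ref{reduction} and~\ref{BT}(2).

$(3)$ Let $D$ be $PGL_3(q)$ or $PGU_3(q)$, the latter defined by the identity Gram matrix. Then $\Aut(L)$ is a split extension of $D$ by the group of standard field and graph automorphisms, which centralizes the subgroup $S_3$ of permutation matrices. Each coset of $D$ contains at most one class of involutions \cite[Table~4.5.1, Propositions~4.9.1 and~4.9.2]{GLS}; for $D$ itself this is elementary. Now apply Lemma~\ref{coset}.

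$(4)$ By Lemma~\ref{exceptional}, it suffices to exclude $|x|\geqslant5$. If $q=2$ then $x\in L$, and two conjugates of $x$ generate $L$ \cite[Proposition~18]{RZ}. Let $q>2$. If $x\notin L$ then $x$ is conjugate to a field automorphism. The latter acts nontrivially on the section $PSL_2(q)$ of a parabolic subgroup, contrary to $(1)$. If $x\in L$ then $\beta_3(x,L)\leqslant2$ by \cite[Table~2]{RZ}, except possibly for elements of type $t_{15}$. The order of such an element divides $q^2-q+1$, so it lies in no proper parabolic subgroup. Lemma~\ref{gow} now gives $\beta_3(x,L)\leqslant2$ in this case as well.
\end{proof}

\section{Automorphisms of prime order}

\begin{prop}\label{prime}
Every $\tau$-automorphism of prime order is an exceptional involution.
\end{prop}
\begin{proof}
Let $(L,x)$ be a counterexample with $|L|$ minimal and set $G=\langle L,x\rangle$. Note that $|x|\ne3$. By Lemma~\ref{small}, $L$ is neither $PSL_2(q)$ nor ${}^2F_4(q)'$. In particular, $L$ is not $A_5$, $A_6\cong Sp_4(2)'$, or ${}^2G_2(3)'\cong PSL_2(8)$. We regard $G_2(2)'$ as $PSU_3(3)$.

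Lemma~\ref{reduction} and the minimality of $L$ give the following.
\begin{itemize}
\item[$(*)$] Let $H$ be a subgroup of $G$ not containing $L$ and let $y\in H\cap x^G$. Let $\overline H$ be a quotient of $H$ with $\Oo_{3'}(\overline H)=1$. If $\overline y\ne1$ then $|x|=2$, and $\overline y$ induces an exceptional involution on $K/\Zz(K)$ for some component $K$ of $\overline H$.
\end{itemize}

\emph{Case}~$(i)$: $L=A_n$, $n\geqslant7$. If $|x|\geqslant5$, we may assume that $x$ has a cycle $(1\,2\,3\,4\ldots)$. Then $[(1\,2\,3),x]=(1\,3\,2)(2\,3\,4)$ is a $3$-cycle. If $x$ is an involution that has a cycle $(1\,2)$ and fixes $3$ then $x$ inverts $(1\,2\,3)$. If $x$ has cycles $(1\,4)$, $(2\,5)$, $(3\,6)$ then $x$ inverts $(1\,2\,3)(6\,5\,4)$. Each possibility is a contradiction.

\smallskip
\emph{Case}~$(ii)$: $L$ is of Lie type in characteristic $3$. By Lemmas~\ref{reduction} and~\ref{BT}, the order of $\Cc_L(x)$ is prime to $3$. For an involution, this happens only if $L=PSL_2(q)$ \cite[Table~4.5.1 and Proposition~4.9.1]{GLS}. Hence $|x|\geqslant5$. Then $x$ fixes every type, and $L$ has rank at least $2$ by Lemma~\ref{small}(1). By Lemma~\ref{opposite}, there are a Sylow $3$-subgroup $U$ and $1\ne u\in U$ with $u^x\in U$. Since $u\notin\Cc_L(x)$, the commutator $[u,x]$ is a nontrivial $3$-element, a contradiction.

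\smallskip
\emph{Case}~$(iii)$: $L$ is of Lie type in characteristic $p\ne3$. Since $3$ divides $|L|$, Lemma~\ref{small} shows that $L$ has rank at least $2$. Applying Lemma~\ref{gow} with $t$ of order $3$, we see that $x$ normalizes a proper parabolic subgroup. So Lemma~\ref{residue} applies.

Suppose that $L$ has rank $2$ and $x$ interchanges the types. Then $|x|=2$, and $L$ is $PSL_3(q)$ or $Sp_4(2^f)$. The former is excluded by Lemma~\ref{small}(3). In the latter case, $\Out(L)$ is cyclic of order $2f$ and its subgroup of index $2$ fixes the types. Hence $f$ is odd and $x$ is exceptional, a contradiction.

Therefore, $x$ normalizes a proper parabolic subgroup $P$ and acts nontrivially on the set of its Borel subgroups. Let $\overline K\trianglelefteq\overline H$ be the permutation groups induced on this set by $\Oo^{p'}(P)$ and $\Oo^{p'}(P)\langle x\rangle$. Then $\overline K$ is a direct product of adjoint groups $K_i$ of Lie type in characteristic $p$, one for each simple factor of a Levi subgroup. The set in question may be identified with the set of Sylow $p$-subgroups of $\overline K$, so $\Cc_{\overline H}(\overline K)=1$.

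As $L\ne{}^2F_4(q)$, no $K_i$ is a Suzuki group. Thus each $K_i$ is either simple of order divisible by $3$ or one of $PSL_2(2)$, $PSU_3(2)$, $Sp_4(2)$. Consequently, $\Oo_{3'}(\overline K)=1$, and hence $\Oo_{3'}(\overline H)=1$.

By $(*)$, $x$ is an involution that induces an exceptional involution on some $K_i'$. No $K_i$ has type ${}^2F_4$. Among the groups $PSL_2(3^f)$, only $PSL_2(9)\cong Sp_4(2)'$ also occurs in another characteristic. So $p=2$, $K_i=Sp_4(2^f)$ with $f\geqslant1$ odd, and $x$ induces an outer automorphism on $K_i$. (For $f=1$, note that an exceptional involution of $A_6$ lies outside $S_6$.) It follows that $x$ interchanges two types of $L$ joined by an edge with label $4$.

Since $L$ has rank at least $3$, its Coxeter diagram is $F_4$. In ${}^2E_6(q)$, the panels of the two middle types have different sizes, so $L=F_4(q)$ and $x$ is a graph-field involution. All involutions in $Lx$ are conjugate, and $\Cc_L(x)\cong{}^2F_4(q)$ \cite[Proposition~4.9.1]{GLS}. This centralizer contains $S_3$, contrary to Lemma~\ref{coset}.

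\smallskip
\emph{Case}~$(iv)$: $L$ is sporadic. By \cite[Corollary~1]{RZs}, we have $\beta_3(x,L)=2$ if $|x|\geqslant5$. Thus $|x|=2$. Table~\ref{spor}, extracted from \cite{Atlas,Wil}, gives two nonconjugate maximal subgroups $M_1$, $M_2$ of odd index in $L$. If $G=L.2$ and $L\ne He$, we replace them with their normalizers $M_1.2$ and $M_2.2$, which are maximal in $G$. The group $He.2$ has a separate row. Up to conjugacy, we may assume that $M_1$ and $M_2$ contain the same Sylow $2$-subgroup $S$ of $G$.

\begin{table}
\caption{Maximal subgroups of odd index}\label{spor}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|}
\hline
Group&$M_1$&$M_2$\\
\hline\hline
$M_{11}$&$3^2{:}Q_8.2$&$2.S_4$\\
$M_{12}$&$2^{1+4}{:}S_3$&$4^2{:}D_{12}$\\
$M_{22}$&$2^4{:}A_6$&$2^4{:}S_5$\\
$M_{23}$&$M_{22}$&$2^4{:}A_7$\\
$M_{24}$&$2^4{:}A_8$&$2^6{:}(L_3(2)\times S_3)$\\
$J_1$&$2^3{:}7{:}3$&$2\times A_5$\\
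$J_2$, $J_3$&$2^{1+4}{:}A_5$&$2^{2+4}{:}(3\times S_3)$\\
$J_4$&$2^{11}{:}M_{24}$&$2^{1+12}.3.M_{22}{:}2$\\
$HS$&$4^3{:}L_3(2)$&$4.2^4{:}S_5$\\
$McL$&$U_4(3)$&$2.A_8$\\
$Suz$&$2^{1+6}.U_4(2)$&$2^{2+8}{:}(A_5\times S_3)$\\
$Co_3$&$2.Sp_6(2)$&$2^4.A_8$\\
$Co_2$&$2^{10}{:}M_{22}{:}2$&$2^{1+8}{:}Sp_6(2)$\\
$Co_1$&$2^{11}{:}M_{24}$&$2^{1+8}.O_8^+(2)$\\
$He$&$2^6{:}3.S_6$&$2^{1+6}.L_3(2)$\\
$He.2$&$2^{4+4}.(S_3\times S_3).2$&$2^{1+6}.L_3(2).2$\\
$Ru$&$2^{3+8}{:}L_3(2)$&$2^{1+4+6}{:}S_5$\\
$O'N$&$4.L_3(4){:}2$&$4^3.L_3(2)$\\
$Ly$&$3.McL{:}2$&$2.A_{11}$\\
$HN$&$2^{1+8}.(A_5\times A_5).2$&$2^{3+2+6}.(3\times L_3(2))$\\
$Th$&$2^5.L_5(2)$&$2^{1+8}.A_9$\\
$Fi_{22}$&$2^{10}{:}M_{22}$&$(2\times2^{1+8}){:}U_4(2){:}2$\\
$Fi_{23}$&$2.Fi_{22}$&$2^{11}.M_{23}$\\
$Fi_{24}'$&$2^{11}.M_{24}$&$2^{1+12}.3.U_4(3).2$\\
$B$&$2^{1+22}.Co_2$&$2^{9+16}.Sp_8(2)$\\
$M$&$2^{1+24}.Co_1$&$2^{10+16}.O_{10}^+(2)$\\
\hline
\end{tabular}
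\end{table}

The only composition factor of the $M_i$ that has exceptional involutions is $A_6$. It occurs in $2^4{:}A_6<M_{22}$, in $2^4{:}S_6<M_{22}.2$, and in $2^6{:}3.S_6<He$. In these groups, the automorphisms induced on $A_6$ lie in $S_6$ and so are not exceptional. By $(*)$, we have $x^G\cap M_i\subseteq\Oo_{3'}(M_i)$.

The group $\Oo_{3'}(M_i)$ is a $2$-group, except for $2^3{:}7$ in $J_1$, which has a normal Sylow $2$-subgroup. Hence $x^G\cap M_i\subseteq\Oo_2(M_i)\leqslant S$, i.\,e.\ $x^G\cap M_i=x^G\cap S$ for $i=1,2$. The nontrivial $2$-subgroup $\langle x^G\cap S\rangle$ is therefore normalized by $\langle M_1,M_2\rangle=G$. This contradiction completes the proof.
\end{proof}

\section{Elements of order $4$ and the proof of Theorem~\ref{main}}

In this section, we show that no $\tau$-automorphism has order $4$. Most of the work concerns $G={}^2F_4(q)$, $q=2^f\geqslant2$, and we first recall the structure of its parabolic subgroups.

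Let $U_1,\dots,U_{16}$ be the root subgroups of $G$ in cyclic order, where $|U_i|=q$ for odd $i$ and $|U_i|=q^2$ for even $i$. The subgroups
$$
S=\langle U_8,U_{16}\rangle\quad\text{and}\quad S^*=\langle U_4,U_{12}\rangle
$$
are isomorphic to ${}^2B_2(q)$ and commute. The maximal parabolic subgroups $P_a$ and $P_b$ containing $U_1\cdots U_8$ satisfy
$$
\Oo_2(P_a)=U_2\cdots U_8,\qquad \Oo^{2'}(P_a)/\Oo_2(P_a)\cong SL_2(q),
$$
$$
R:=\Oo_2(P_b)=U_1\cdots U_7,\qquad \Oo^{2'}(P_b)=R\rtimes S.
$$
Some element of $S$ interchanges $U_1$ and $U_7$. Set $A=U_4$, $Z=\Zz(A)$, and $V=R'$. The following facts can be read off from the commutator relations \cite[\S2]{Shin}; see also \cite{Par}.
\begin{itemize}
\item[$(F1)$] $Z=\Zz(R)$ and $A/Z$ are elementary abelian of order $q$. The nonidentity elements of $Z$ are $2$-central, and each of them has centralizer $RS$ in $G$.
\item[$(F2)$] $V$ is elementary abelian of order $q^5$, $V/Z=\Zz(R/Z)$, and $V\cap A=Z$.
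\item[$(F3)$] $V/Z$ and $R/VA$ are natural $4$-dimensional modules for $S$. In particular, they are irreducible over $\mathbb F_2$, and they are free over $\mathbb F_2\langle s\rangle$ for every involution $s\in S$.
\end{itemize}
If an involution $s$ acts on an elementary abelian $2$-group $E$ that is free over $\mathbb F_2\langle s\rangle$ then $\Cc_E(s)=[E,s]$. In this case, all involutions in the coset $sE$ are conjugate under $E$.

\begin{lem}\label{ree}
Let $y\in G={}^2F_4(q)$ be an element whose square is a $2$-central involution. Then $[y,g]$ has order divisible by $3$ for some $3$-element $g\in G$.
\end{lem}
\begin{proof}
We may replace $y$ with a conjugate, so we assume that $y^2\in Z$. By $(F1)$, $y\in RS$.

\emph{Case}~$(i)$: $y\in R\setminus VA$. Set $N=R\cap\Oo_2(P_a)$ and let $N_0$ be the intersection of the conjugates of $N$ in $P_b$. As $R/N\cong U_1$ is abelian, we have $V\leqslant N_0$. Suppose that $y\in N_0$. Then $R=N_0A$ by the irreducibility of $R/VA$. So $S$ centralizes $R/N_0$ and normalizes $N$. This is impossible, since $N$ contains $U_7$ but not $U_1$. Hence a conjugate of $y$ lies in $R\setminus\Oo_2(P_a)$ and maps to an involution of $SL_2(q)$. This involution inverts an element of order $3$, and the claim follows.

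\emph{Case}~$(ii)$: $y\in VA$ or $y\notin R$. We first show that $y$ is conjugate to an element $sa$, where $s\in S$, $s^2=1$, and $a\in A$ has order $4$.

Let $y\in VA$ and write $y=av$ with $a\in A$, $v\in V$. Since $y$ has order $4$, we have $a\notin Z$. By $(F2)$, the map $r\mapsto[a,r]Z$ is a nontrivial homomorphism $R\to V/Z$. It commutes with the action of $S$, because $S$ centralizes $a$. It is therefore surjective by $(F3)$. As $[y,r]Z=[a,r]Z$, the element $y$ is conjugate under $R$ to an element of $aZ\subseteq A$.

Let $y\notin R$. Then $y\in sR$ for an involution $s\in S$, and $y$ is an involution modulo $Z$. By $(F3)$ applied to $R/VA$, after conjugating by $R$ we may assume that $y=sav$ with $a\in A$, $v\in V$. Modulo $Z$, the element $sa$ is an involution acting on $V/Z$ in the same way as $s$. By $(F3)$ applied to $V/Z$, $y$ is conjugate under $V$ to an element of $saZ$. This gives the required form.

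So let $y=sa$. Every element of order $2$ or $4$ of ${}^2B_2(q)$ is conjugate into ${}^2B_2(2)=5{:}4$. Hence $y$ normalizes a subgroup $E=E_1\times E_2$, where $E_1\leqslant S$ and $E_2\leqslant S^*$ have order $5$. It acts on $E$ as $\operatorname{diag}(\pm1,\lambda)$, with $\lambda\in\mathbb F_5^\times$ of order $4$.

A Sylow $5$-subgroup of $G$ containing $E$ is abelian of rank $2$, and all elements of order $5$ of $G$ are conjugate \cite[Lemma~15 and its proof]{RZ}. By Burnside's fusion theorem, $\Nn_G(E)/\Cc_G(E)$ is a $5'$-subgroup of $GL_2(5)$ that is transitive on $E\setminus\{1\}$. Its image in $PGL_2(5)\cong S_5$ is thus a $5'$-group of order divisible by $3$. It contains the image of $y$, which has order $4$. This image is therefore $S_4$, and $y$ maps to a $4$-cycle. The commutator of a $4$-cycle and a $3$-cycle in $S_4$ has order $3$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
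In view of Lemma~\ref{exceptional}, it remains to show that every $\tau$-automorphism is an exceptional involution. All nonidentity powers of a $\tau$-automorphism are $\tau$-automorphisms. By Proposition~\ref{prime}, it suffices to exclude a $\tau$-automorphism $y$ of order $4$ whose square is exceptional.

Let $L=PSL_2(3^f)$. If $f$ is even then $y^2\in PGL_2(3^f)\setminus L$. The image of $y^2$ generates the first factor of $\Out(L)=\mathbb Z_2\times\mathbb Z_f$ and so is not a square. If $f$ is odd then $y\in PGL_2(3^f)$. This group has a single class of elements of order $4$, so $y$ is conjugate to a $4$-cycle of $PGL_2(3)\cong S_4$. Thus $y$ is not a $\tau$-automorphism.

If $L=Sp_4(2^f)$ with $f$ odd then $y^2\notin L$, whereas $\Out(L)$ has no elements of order $4$. Finally, if $L={}^2F_4(q)'$ then $y\in{}^2F_4(q)$, and all $3$-elements of this group lie in $L$. Now Lemma~\ref{ree} applies.
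\end{proof}

\section{Applications to the $\pi$-radical}

\begin{proof}[Proof of Theorem~{\rm\ref{general}}]
Clearly, $x$ is a $\tau$-element of $G$ if and only if $\overline x$ is a $\tau$-element of $\overline G$. So we assume that $\Oo_{3'}(G)=1$.

Let $x$ be a $\tau$-element. By Lemma~\ref{reduction} and Theorem~\ref{main}, $x$ centralizes $\Oo_3(G)$ and satisfies $(2)$. Then $x^2$ is a $\tau$-element that acts trivially on $K/\Zz(K)$ for all components $K$. Hence $x^2=1$ by Lemma~\ref{reduction}.

Conversely, let $x$ satisfy $(1)$ and $(2)$, and suppose that $x$ inverts an element $t$ of order $3$. Then $t=[t,x]$ lies in the normal closure of $x$. So $t$ centralizes $\Oo_3(G)$ and normalizes every component $K$.

We claim that $t$ acts trivially on $L=K/\Zz(K)$. This is clear if $x$ does. Otherwise, $L$ is one of the groups in Theorem~\ref{main} and $\Out(L)$ is abelian. Then $t=[t,x]$ induces an inner automorphism, which is inverted by an exceptional involution and so is trivial. Thus $t\in\Cc_G(F^*(G))\leqslant\Oo_3(G)$, and $x$ centralizes $t$, a contradiction.
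\end{proof}

To pass from the $3'$-radical to the $\pi$-radical, we need a fact about Suzuki groups. Their subgroup structure is described in \cite{Suz} and \cite[Table~8.16]{BHR}.

\begin{lem}\label{suzuki}
Let $L={}^2B_2(q)$, $q\geqslant8$, and let $x\in\Aut(L)$ have prime order $k\ne3$. Then $\beta_s(x,L)\leqslant2$ for every prime divisor $s$ of $|L|$.
\end{lem}
\begin{proof}
If $k=2$ then $x\in L$. All involutions of $L$ are conjugate, and every element of odd order is a product of two involutions, so the claim holds.

Let $k\geqslant5$ and $x\in L$. Then $x$ normalizes either no Borel subgroup or exactly two. Lemma~\ref{gow} applies to odd $s$, and Lemma~\ref{known}(2) applies to $s=2$.

Let $x\notin L$. Then $q=q_0^k\geqslant32$ and $x$ is conjugate to a field automorphism. So $x$ normalizes $q_0^2+1$ of the $q^2+1$ Borel subgroups, and $|\Cc_L(x)|<q_0^5\leqslant q$. We show that $\langle x,x^g\rangle=\langle L,x\rangle$ for some $g\in L$.

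Choose $g\in L$ at random. The probability that $x$ and $x^g$ normalize a common Borel subgroup is at most $(q_0^2+1)^2/(q^2+1)<1/16$. Any other maximal subgroup of $\langle L,x\rangle$ not containing $L$ meets $L$ in one of
$$
D_{2(q-1)},\qquad(q\pm\sqrt{2q}+1){:}4,\qquad{}^2B_2(q^{1/t})\ \text{with}\ t\ \text{an odd prime},
$$
and there is at most one class of each kind. If the intersection has order $m$ then the probability that $x$ and $x^g$ lie in a common member of the class is at most
$$
\frac{|L|}{m}\left(\frac{m}{|x^L|}\right)^2=\frac{m\,|\Cc_L(x)|^2}{|L|}<\frac{2m}{q^3}.
$$
The sum of the numbers $m$ is less than $11q+2q^{5/3}\leqslant q^2$. Hence the probability that $\langle x,x^g\rangle$ is a proper subgroup is less than $1/16+2/q<1$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{square}}]
Set $N=\Oo_{3'}(G)$. Since $x$ is a $\tau$-element, Theorem~\ref{general} gives $x^2\in N$. Under the additional assumption, $x\in N$ by Lemma~\ref{reduction} and Theorem~\ref{main}. As $\Oo_\pi(N)\leqslant\Oo_\pi(G)$, it suffices to prove the following: if every two conjugates of $y\in N$ in $N$ generate a $\pi$-subgroup then $y\in\Oo_\pi(N)$.

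Suppose that this is false. We may assume that $\Oo_\pi(N)=1$ and that $y$ has prime order. Then $F(N)$ is a $\pi'$-group and is centralized by $y$. Since $y\notin F(N)$, some component $K$ of $N$ is not centralized by $y$. Some prime $s\notin\pi$ divides $|K/\Zz(K)|$. The argument of Lemma~\ref{reduction}, with $s$ in place of $3$, shows that $y$ normalizes $K$. By Lemma~\ref{known}(1), $K/\Zz(K)$ is a Suzuki group. Now Lemma~\ref{suzuki} yields two conjugates of $y$ that generate a subgroup of order divisible by $s$, a contradiction.
\end{proof}

The remaining proofs use the following observation. Let $q$ be a prime, and let $H\leqslant GL_n(q)$ be generated by $k$ elements, each of which fixes a hyperplane of the natural module $W$ pointwise. Then $\dim[W,H]\leqslant k$ and $H$ acts trivially on $W/[W,H]$. Hence $H$ is an extension of a $q$-group by a subgroup of $GL_k(q)$.

\begin{proof}[Proof of Corollary~{\rm\ref{odd}}]
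If $2\notin\pi$ then $(1)$ holds by \cite[Theorem~1]{Re}. If $3\notin\pi$ then $(1)$ holds by Corollary~\ref{square}.

Suppose that $2,3\in\pi$, and take a prime $r\notin\pi$. Then $r\geqslant5$ divides the order of the simple group $G=PSL_{r-1}(3)$, so $\Oo_\pi(G)=1$. A transvection of $G$ has order $3$. By the observation above, any two of its conjugates generate a $\{2,3\}$-group. Thus $(1)$ fails.
\end{proof}

\begin{prop}\label{large}
Let $r\geqslant5$ be a prime and let $n\geqslant2$ be prime to $r$. Then there are a simple group $L$ and an automorphism $x$ of $L$ of order $n$ with $\beta_r(x,L)=r-1$.
\end{prop}
\begin{proof}
By Dirichlet's theorem, there is a prime $q\equiv1\pmod n$ that is a primitive root modulo $r$. Let $L=PSL_{r-1}(q)$, and let $x$ be induced by $\operatorname{diag}(\lambda,1,\dots,1)$, where $\lambda\in\mathbb F_q^\times$ has order $n$. The prime $r$ divides $|L|$ but not $|GL_{r-2}(q)|$. The observation above gives $\beta_r(x,L)\geqslant r-1$. The reverse inequality follows from \cite[Theorem~1]{YWRV} applied to a power of $x$ of prime order.
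\end{proof}

\section{Final remarks and open problems}

Our results settle the question of equality in \eqref{bound} for $r=3$. For $r\geqslant5$, they show only that equality places no restriction on the order of $x$ other than being prime to $r$. We have not classified the extremal pairs for these primes.

Lemmas~\ref{gow}, \ref{opposite}, and~\ref{residue} do not involve the prime $3$ and may be useful in such a classification. What is special about $3$ is that it divides the order of every group of Lie type other than a Suzuki group. This is what allows the induction to pass to an arbitrary Levi subgroup. For $r\geqslant5$, one also has to deal with groups in which the relevant Levi subgroups have order prime to $r$.

The exceptional involutions in $Sp_4(2^f)$ and ${}^2F_4(2^f)'$ have a common feature: in both cases, the centralizer is a $3'$-group with a section ${}^2B_2(2^f)$. It would be interesting to characterize the involutions that invert no element of order $3$ without the classification of finite simple groups.

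\end{document}
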